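\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section} \swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Op}{Op}

\title[Affine realizations and hypoellipticity on the sphere]{Affine realizations and the bracket condition for the stochastic Navier--Stokes equation on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all forcings, built from finitely many spherical harmonics, for which the stochastic Navier--Stokes equation on the two-dimensional sphere satisfies the H\"ormander bracket condition of Hairer and Mattingly. Apart from angular momentum there are exactly two obstructions: a symmetry of the forcing, and forcing of Rossby--Haurwitz type. In particular, one scalar Wiener process can produce unique ergodicity at every positive viscosity. The proof starts by classifying the affine realizations of the equation. This step also shows that every unforced Euler or Navier--Stokes flow on the sphere with finitely many modes is zonal or a Rossby--Haurwitz wave.
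\end{abstract}

\maketitle

\section{Introduction}

The vorticity of a randomly stirred incompressible fluid on the unit sphere $S^2\subset\R^3$ solves
\begin{align}\label{NS}
d\omega_t=\big(\nu\Delta\omega_t-\{\Delta^{-1}\omega_t,\omega_t\}\big)dt+\sum_{k=1}^d q_k\,dW^k_t
\end{align}
in the space $L^2_0$ of square integrable functions with mean zero. Here $\nu>0$ is the viscosity, $\{f,g\}=x\cdot(\nabla f\times\nabla g)$ is the Poisson bracket, and $W^1,\ldots,W^d$ are independent Wiener processes. Let $H_l$ be the space of real spherical harmonics of degree $l$. We suppose throughout that each $q_k\in L^2_0$ is a finite sum of spherical harmonics, and we write $Q$ for the span of $q_1,\ldots,q_d$.

The noise reaches the directions outside $Q$ through the nonlinearity
\begin{align*}
B(\omega,\eta):=\{\Delta^{-1}\omega,\eta\}+\{\Delta^{-1}\eta,\omega\}.
\end{align*}
We call the smallest linear space $V$ with $Q\subset V$ and $B(V,V)\subset V$ the \emph{bracket space}. Density of $V$ is the infinite dimensional H\"ormander condition under which Hairer and Mattingly \cite[Sec.~8]{HM11} prove that (\ref{NS}) has a unique invariant measure. In control theory, conditions of this kind are known as saturation conditions \cite{AS}.

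On the flat torus, with translation invariant noise, it is known exactly when this condition holds: the forced wave vectors have to generate $\Z^2$, and two of them must differ in length. This criterion is due to Hairer and Mattingly \cite{HM06}, following E and Mattingly \cite{EM}. On the sphere, Agrachev and Sarychev \cite{AS} found a saturating set of five spherical harmonics, but to our knowledge no characterization has been available. The argument for the torus does not carry over. Two Fourier modes interact to give a single mode, whereas two spherical harmonics give a sum over many degrees, whose terms need not belong to $V$ individually.

We solve this problem. Since angular momentum is conserved by the nonlinearity, the natural question is whether the closure of $V$ contains $H_l$ for all $l\geq2$. Theorem \ref{thm-main} shows that it does, unless we are in one of the following situations, in which it does not:
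\begin{itemize}
\item The forcing has a \emph{symmetry}: there is $R\in O(3)$, $R\neq I$, with $q\circ R=(\det R)\,q$ for all $q\in Q$.
\item The forcing is of \emph{Rossby--Haurwitz type}: $Q\subset H_1+H_l$ for some $l$.
\end{itemize}
The $q_k$ need not be eigenfunctions, and no statistical homogeneity is required. In particular, the case $d=1$ is covered.

We take the notion of an affine realization from Tappe's approach \cite{Tappe} to finite dimensional realizations of interest rate models. Rather than computing a Lie algebra, he looks for invariant families of parallel affine spaces, and differentiates the tangency conditions along the leaves. The quadratic drift then puts algebraic constraints on the direction of the leaves. For (\ref{NS}), the same differentiation shows that this direction contains $V$. We make no attempt to list iterated brackets. We first decide when $V$ is finite dimensional, and then show that an infinite dimensional $V$ is so large that only a symmetry can keep it from being dense modulo $H_1$.

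The first step is of independent interest. Theorem \ref{thm-finite} states that zonal flows and the classical Rossby--Haurwitz waves \cite{Haurwitz} are the only unforced flows on $S^2$ with finitely many modes. The corresponding problem for the Euler equation was solved by Elgindi, Hu and \v{S}ver\'ak \cite{EHS} on the two-dimensional torus, and by Kishimoto and Yoneda \cite{KY} in three flat dimensions. On curved manifolds there can be many non-stationary finite dimensional families of flows, see \cite{HP,TdL}.

Section \ref{sec-fol} relates invariant foliations to the bracket space, and Section \ref{sec-space} collects facts about spherical polynomials. Affine realizations are classified in Section \ref{sec-real}. In Sections \ref{sec-growth} and \ref{sec-sym} we prove that an infinite dimensional bracket space grows quadratically, and that its local symmetries are isometries. The main theorem follows in Section \ref{sec-general}. Particular forcings and ergodicity are the subject of Section \ref{sec-particular}.

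\section{Invariant foliations for the Navier--Stokes equation}\label{sec-fol}

In this section, we record the obstructions to the bracket condition and the connection with invariant foliations. Let $\pi_l$ be the orthogonal projection onto $H_l$, on which $\Delta=-\lambda_l$ with $\lambda_l=l(l+1)$. We let $\Delta^{-1}$ vanish on constants. We identify tangent and cotangent vectors and put $\xi^\perp:=x\times\xi$ for $\xi\in T_xS^2$. The divergence free vector field $X_f:=(\nabla f)^\perp$ satisfies $X_fg=\{f,g\}$. For $\varphi\in C^2$ and smooth $\psi$, integration by parts gives
\begin{align}\label{stress}
\int\varphi\,\{\psi,\Delta\psi\}=\int\Delta\psi\,X_\varphi\psi=\int\Hess\varphi\,\big(\nabla\psi,(\nabla\psi)^\perp\big).
\end{align}

\begin{lemma}\label{lemma-obstr}
We have $\pi_0B=\pi_1B=0$. If the forcing has a symmetry or is of Rossby--Haurwitz type, then there is $l\geq2$ such that the closure of $V$ in $L^2_0$ does not contain $H_l$.
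\end{lemma}

\begin{proof}
The first statement follows from (\ref{stress}), since the Hessian of $\varphi\in H_0+H_1$ is a multiple of the metric. The space $H_1+H_l$ is closed under $B$, because $B$ vanishes on each eigenspace and $X_f$ generates rotations for $f\in H_1$. For $R\in O(3)$, the map $f\mapsto(\det R)f\circ R$ preserves the Poisson bracket and commutes with $\Delta$. Hence its fixed space is closed under $B$. If $R\neq I$, this map is not the identity on $H_2$.
\end{proof}

The next notion is taken from \cite{Tappe}, except that we ask for one foliation only, and not for one through each starting point.

\begin{definition}
Let $E\subset C^\infty\cap L^2_0$ be a finite dimensional linear space. Equation (\ref{NS}) has an \emph{affine realization generated by $E$} if there is a $C^1$ curve $\gamma:\R_+\to C^\infty\cap L^2_0$ with the following property: for all $t_0,t\geq0$, each solution starting in $\gamma(t_0)+E$ satisfies $\omega_t\in\gamma(t_0+t)+E$ almost surely.
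\end{definition}

\begin{proposition}\label{prop-fol}
If $E$ generates an affine realization, then $V\subset E$.
\end{proposition}

\begin{proof}
Let $\omega_0=\gamma(0)+e$ with $e\in E$, and let $\varphi\perp E$ be smooth. The process $\langle\varphi,\omega_t-\gamma(t)\rangle$ vanishes, and so do its martingale part and its drift. As $\varphi$ is arbitrary, we get $Q\subset E$ and
\begin{align*}
\nu\Delta(\gamma(0)+e)-\tfrac12B(\gamma(0)+e,\gamma(0)+e)\in\gamma'(0)+E,\quad e\in E.
\end{align*}
Differentiating twice with respect to $e$ yields $B(E,E)\subset E$.
\end{proof}

\section{The space of spherical polynomials}\label{sec-space}

In this section, we describe the top degree part of the Poisson bracket. A \emph{polynomial} is a finite sum of spherical harmonics, and $\deg f$ is the largest $l$ with $\pi_lf\neq0$. The space $V$ consists of polynomials.

Put $\zeta=x_1+ix_2$ and $z=x_3$. Since $\bar\zeta=(1-z^2)/\zeta$, every complex polynomial is an element of $\C[\zeta^{\pm1},z]$. As $\{\zeta,z\}=i\zeta$, the monomials $e_{m,l}:=\zeta^mz^{l-m}$ satisfy
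\begin{align}\label{monomials}
\{e_{m,l},e_{m',l'}\}=i(ml'-m'l)\,e_{m+m',\,l+l'-1}.
\end{align}
Let $P_l$ be the Legendre polynomial. The functions $Y_l^m=\zeta^mP_l^{(m)}(z)$ and $Y_l^{-m}=\overline{Y_l^m}$, $0\leq m\leq l$, form a basis of $H_l\otimes\C$. Each $Y_l^m$, $|m|\leq l$, is a nonzero multiple of $e_{m,l}$ plus a combination of monomials $e_{m,j}$ with $j<l$.

Thus, the top degree part of a polynomial $f$ of degree $l$ is $\zeta^lF(s)$, where $s=z/\zeta$ and $F$ is a linear combination of $1,s,\ldots,s^{2l}$. We call such an $F$ a \emph{form of degree $l$}, and this particular one the \emph{leading form} of $f$. A nonzero form of degree $l$ has $2l$ zeros on $\PP^1=\C\cup\{\infty\}$. Intrinsically, the leading form is the restriction of the homogeneous extension of $\pi_lf$ to the cone $\{x\in\C^3:x\cdot x=0\}$, and $\PP^1$ is the set of lines in this cone. This is the classical description of spherical harmonics by Maxwell and Sylvester. The group $SO(3)$ acts transitively on $\PP^1$, so we may move any given point to $s=0$.

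For a nonzero form $F$ of degree $l\geq1$ we set
\begin{align*}
\rho_s(F):=\frac{\ord_sF}{l},\qquad w_F:=\frac{F'}{lF}.
\end{align*}
If $F$ is the leading form of $f$, then $\ord_0F=l-m$, where $m$ is the largest index such that $Y_l^m$ occurs in $f$. For real $f$ we have $m\geq0$. After a rotation, it follows that leading forms of real polynomials satisfy
\begin{align}\label{real}
\rho_s(F)\leq1\quad\text{for all $s\in\PP^1$.}
\end{align}
For forms $F,G$ of degrees $l,l'$ we define a form of degree $l+l'-1$ by
\begin{align*}
[F,G]:=lFG'-l'F'G.
\end{align*}
If $F,G$ are the leading forms of $f,g$, then $\deg\{f,g\}\leq l+l'-1$, and the part of that degree is given by $i[F,G]$. For $l,l'\geq1$ we have $[F,G]=ll'FG(w_G-w_F)$. Hence $[F,G]=0$ if and only if $w_F=w_G$, that is, if and only if $F^{l'}$ and $G^l$ are proportional. Moreover,
\begin{align}\label{order}
\ord_s[F,G]=\ord_sF+\ord_sG-1\quad\text{if $\rho_s(F)\neq\rho_s(G)$.}
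\end{align}

\begin{lemma}\label{lemma-triangle}
Let $F,G$ be forms of degrees $l,l'\geq1$ which satisfy (\ref{real}), and suppose $K:=[F,G]\neq0$. Then $w_F,w_G,w_K$ are affinely independent over $\C$.
\end{lemma}

\begin{proof}
The numbers $d_s:=\rho_s(G)-\rho_s(F)$ have sum zero and do not all vanish, so both signs occur. Suppose $w_K-w_F=\alpha(w_G-w_F)$ with $\alpha\in\C$. Taking residues, we get $\rho_s(K)=\rho_s(F)+\alpha d_s$ for all $s\in\PP^1$. With $c:=(l+l'-1)\alpha-l'$, relation (\ref{order}) becomes
\begin{align*}
c\,d_s=\rho_s(F)-1\quad\text{whenever $d_s\neq0$.}
\end{align*}
At a point with $d_s>0$ we have $\rho_s(F)<\rho_s(G)\leq1$, and so $c<0$. At a point with $d_s<0$ we then obtain $\rho_s(F)>1$, contradicting (\ref{real}).
\end{proof}

The elimination in the next proof is familiar from work on the Jacobian problem, see \cite{Abhyankar}.

\begin{lemma}\label{lemma-noncomm}
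Let $f,g$ be real polynomials with $\{f,g\}\neq0$. Then the leading forms $F$ of $f$ and $K$ of $\{f,g\}$ satisfy $[F,K]\neq0$.
\end{lemma}

\begin{proof}
Let $l=\deg f$, $l'=\deg g$, and let $G$ be the leading form of $g$. We use induction on $\delta:=l+l'-1-\deg\{f,g\}\geq0$. For $\delta=0$ we have $K=i[F,G]$, and Lemma \ref{lemma-triangle} applies. If $\delta>0$, then $[F,G]=0$. Hence $g_1:=g^l-cf^{l'}$ has degree less than $ll'$ for some constant $c$, which is real because $f$ and $g$ are. Since $\{f,g_1\}=lg^{l-1}\{f,g\}\neq0$, the pair $(f,g_1)$ has a smaller value of $\delta$. Therefore $0\neq[F,G^{l-1}K]=G^{l-1}[F,K]$.
\end{proof}

\section{Affine realizations for the Navier--Stokes equation}\label{sec-real}

In this section, we decide when $V$ is finite dimensional. A function is \emph{zonal} if it is invariant under all rotations about some axis. The bracket of two zonal functions with the same axis vanishes.

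\begin{theorem}\label{thm-finite}
Let $\nu\geq0$, and let $\omega$ be a real solution with mean zero of
\begin{align*}
\partial_t\omega=\nu\Delta\omega-\{\Delta^{-1}\omega,\omega\}
\end{align*}
on an open time interval, such that the $\omega(t)$ are polynomials of bounded degree. Then either all $\omega(t)$ are zonal with a common axis, or there is $N$ such that $\omega(t)\in H_1+H_N$ for all $t$.
\end{theorem}

\begin{proof}
The coefficients of $\omega$ solve a polynomial ordinary differential equation, so they are analytic in $t$. Suppose the second alternative fails. Then the two largest degrees $N>M$ for which $\pi_N\omega$ and $\pi_M\omega$ do not vanish identically satisfy $M\geq2$. By uniqueness for the differential equation, it is enough to show that $\omega$ is zonal at one time.

On a subinterval, we can choose a zero of the leading form of $\omega(t)$ analytically in $t$, and move it to $s=0$ by an analytic family of rotations. We denote the rotated function by $\omega$ again. Then $Y_N^N$ does not occur in $\omega$, and
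\begin{align}\label{Lax}
\partial_t\omega-\nu\Delta\omega=\{\omega,g\},\qquad g:=\Delta^{-1}\omega+\lambda_N^{-1}\omega+a,
\end{align}
where $a(t)\in H_1$ accounts for the motion of the frame. We shrink the interval such that $\pi_N\omega$ and $\pi_M\omega$ do not vanish, and such that the set $S$ of all $(m,l)$ for which $Y_l^m$ occurs in $\omega(t)$ is independent of $t$. Only harmonics with indices in $S$ occur on the left-hand side of (\ref{Lax}). Fix a time, and let $S'$ be the corresponding index set of $g$. Then $\deg g=M$, and $S$ and $S'$ agree in the range $2\leq l<N$.

For $\tau\geq0$ we give $e_{m,l}$ the weight $l+\tau m$. The largest weights in $\omega$ and $g$ are
\begin{align*}
\alpha(\tau)=\max_{(m,l)\in S}(l+\tau m),\qquad\beta(\tau)=\max_{(m,l)\in S'}(l+\tau m).
\end{align*}
Both sets are symmetric in $m$, so $\alpha\geq N$ and $\beta\geq M\geq2$. For all but finitely many $\tau$, the maxima are attained at unique points $(m,l)$ and $(m',l')$. By (\ref{monomials}), the part of $\{\omega,g\}$ of weight $\alpha+\beta-1$ vanishes only if $ml'=m'l$. It does vanish by (\ref{Lax}), because $\alpha+\beta-1>\alpha$. This means $\alpha'/\alpha=\beta'/\beta$. As $\alpha$ and $\beta$ are continuous and piecewise linear, we obtain $\beta=(M/N)\alpha$. Letting $\tau\to\infty$, we see that the largest values $k$ and $k'$ of $m$ in $S$ and $S'$ satisfy $k'=kM/N$.

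Suppose $k>0$. Then $0<k'<k$, and so $k\geq2$. A point $(k,l)\in S$ with $l<N$ would belong to $S'$, which is impossible. Hence the coefficient of $\zeta^k$ in $\omega$ is a nonzero multiple of $P:=P_N^{(k)}$, and $k<N$ by our choice of the frame. Let $p(z)\neq0$ be the coefficient of $\zeta^{k'}$ in $g$. Comparing the coefficients of $\zeta^{k+k'}$ in (\ref{Lax}) gives
\begin{align*}
kPp'=k'P'p.
\end{align*}
The polynomial $P$ has degree $N-k\geq1$, and its zeros are simple by Rolle's theorem. At such a zero, $p$ would vanish to the order $k'/k\in(0,1)$, which is absurd. Thus $k=0$, and $\omega$ is zonal.
\end{proof}

\begin{remark}
In the second case, for $\nu=0$ and $N\geq2$, the component $\pi_1\omega$ is constant and $\partial_t\pi_N\omega=(\frac12-\lambda_N^{-1})\{\pi_1\omega,\pi_N\omega\}$. These rigidly rotating solutions are the Rossby--Haurwitz waves. The use of extreme points of the spectrum goes back to \cite{EHS}. What is specific to the sphere is the moving axis, together with the simplicity of the zeros of $P_N^{(k)}$.
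\end{remark}

\begin{corollary}\label{cor-real}
The following statements are equivalent:
\begin{enumerate}
\item Equation (\ref{NS}) has an affine realization.
\item $V$ is finite dimensional.
\item The forcing is of Rossby--Haurwitz type, or all $q\in Q$ are zonal with a common axis.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) $\Rightarrow$ (2): This is Proposition \ref{prop-fol}.

(2) $\Rightarrow$ (3): Suppose $V$ is contained in none of the spaces $H_1+H_l$. Then the elements of $V$ outside these spaces are dense in $V$. Solving $\partial_t\omega=-\frac12B(\omega,\omega)$ within $V$, we see from Theorem \ref{thm-finite} that they are zonal. Since the set of axes is compact, all elements of $V$ are zonal. Choose $l\geq2$ with $\pi_lV\neq0$. The leading form of a nonzero zonal element of $H_l$ has exactly two distinct zeros, and different axes give disjoint pairs of zeros. A generic real combination of two forms of degree $l$ without common zeros has $2l>2$ distinct zeros. Hence all $\omega\in V$ with $\pi_l\omega\neq0$ have the same axis, and these are dense in $V$.

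(3) $\Rightarrow$ (1): Take $\gamma=0$, and let $E$ be $H_1+H_l$ or a space of zonal polynomials of bounded degree. It contains $Q$ and is closed under $\Delta$ and $B$.
\end{proof}

\section{Growth of the bracket space}\label{sec-growth}

In this section, we assume $\dim V=\infty$ and prove that $V$ contains a positive proportion of all polynomials. Let $V_N:=\{\omega\in V:\deg\omega\leq N\}$. For $l\geq2$, let $\Gamma_l$ be the linear space consisting of zero and the leading forms of the elements of degree $l$ of $V\otimes\C$. Then $\Gamma_l\neq0$ for infinitely many $l$, and $\dim V_N\geq\sum_{l=2}^N\dim\Gamma_l$. If $\omega,\eta$ have degrees $l,l'$ and leading forms $F,G$, the part of $B(\omega,\eta)$ of degree $l+l'-1$ is given by $i(\lambda_{l'}^{-1}-\lambda_l^{-1})[F,G]$. Hence
\begin{align}\label{graded}
[\Gamma_l,\Gamma_{l'}]\subset\Gamma_{l+l'-1}\quad\text{for $l\neq l'$.}
\end{align}

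\begin{lemma}\label{lemma-pair}
There are two elements of $V$, of different degrees $\geq2$, whose leading forms $F,G$ satisfy $[F,G]\neq0$.
\end{lemma}

\begin{proof}
Since $V\neq Q$, there is $\omega\in V$ with $B(\omega,\omega)\neq0$. Both $\omega$ and $B(\omega,\omega)$ have degree at least two, and by Lemma \ref{lemma-noncomm} their leading forms $F_1,F_2$ satisfy $w_{F_1}\neq w_{F_2}$. Let $G$ be the leading form of an element of $V$ of larger degree than both. Then $w_G$ differs from $w_{F_1}$ or from $w_{F_2}$.
\end{proof}

\begin{proposition}\label{prop-growth}
There is $c>0$ with $\dim V_N\geq cN^2$ for all large $N$.
\end{proposition}

\begin{proof}
Suppose this is false. Let $F,G$ be as in Lemma \ref{lemma-pair} and put $K:=[F,G]$.

\emph{Step 1: Orders of vanishing.} Fix $s\in\PP^1$. For $0\neq A\in\Gamma_l$ with $p=\ord_sA$, let $I(A)$ be the closed interval with endpoints $p/l$ and $(p-1)/(l-1)$. We claim that any two of these intervals meet.

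Otherwise, there are $A,C$ and an open interval of numbers $\theta$ such that $\max I(A)<\theta<\min I(C)$. Fix a nonzero $E_0\in\Gamma_{L_0}$, where $L_0$ exceeds the degrees of $A$ and $C$. For each such $\theta$ define
\begin{align*}
E_{j+1}:=\begin{cases}[A,E_j]&\text{if $\rho_s(E_j)>\theta$,}\\ [C,E_j]&\text{if $\rho_s(E_j)\leq\theta$.}\end{cases}
\end{align*}
Relations (\ref{order}) and (\ref{graded}) apply at each step. Thus $0\neq E_j\in\Gamma_{L_j}$, where $L_j$ increases strictly, with bounded increments. The number $\ord_sE_j-\theta L_j$ decreases when it is positive and increases otherwise, again by bounded amounts. Hence it is bounded, uniformly in $j$ and $\theta$. Consequently, the pairs $(\ord_sE,L)$ with $0\neq E\in\Gamma_L$ come within bounded distance of every point of an open sector of the plane. The number of such pairs with $L\leq N$ is therefore at least $cN^2$ for large $N$. Forms of the same degree and different orders are linearly independent, and so we have a contradiction.

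It follows that $\theta_s:=\inf_A\max I(A)$ lies in every $I(A)$. By (\ref{real}) we have $0\leq\theta_s\leq\min(\rho_s(F),\rho_s(G))\leq1$. The relation $\theta_s\in I(A)$ now reads
\begin{align}\label{pinch}
0\leq\ord_sA-\theta_sl\leq1-\theta_s,\quad0\neq A\in\Gamma_l.
\end{align}
The functions $s\mapsto\rho_s(F)$ and $s\mapsto\rho_s(G)$ are different, and both have sum two. Hence $\Theta:=\sum_s\theta_s<2$.

\emph{Step 2: We have $\dim\Gamma_l\leq1$ for all $l$.} If $A,C\in\Gamma_l$ are independent, then $[A,C]$ is a nonzero form of positive degree, and so it has a zero $s$. A change of basis multiplies $[A,C]$ by a nonzero constant, so we may assume $\ord_sA<\ord_sC$. Then (\ref{pinch}) forces $\theta_s=0$, $\ord_sA=0$ and $\ord_sC=1$. By (\ref{order}), the form $[A,C]$ does not vanish at $s$, a contradiction.

\emph{Step 3: Zeros of a form of large degree.} Let $0\neq E\in\Gamma_L$ with $L$ large, and let $\mathcal N$ be the set of zeros of $E$ in $\C$ at which $FGK\neq0$. By (\ref{pinch}), these zeros are simple, and their number is at least $(2-\Theta)L-O(1)$. The linear combinations of $w_F,w_G,w_K$ are rational functions of bounded degree. Hence, by Lemma \ref{lemma-triangle}, the restrictions of $w_F,w_G,w_K$ to $\mathcal N$ are affinely independent if $L$ is large enough.

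Let $A,C$ be two of the three forms $F,G,K$. Their degrees $a,b$ are different. With $w:=E''/((2L-1)E')$, a direct computation gives, on $\mathcal N$,
\begin{align*}
[[A,C],E]&=ab\,ACE'\,(a+b-1)(w_C-w_A),\\
[A,[C,E]]&=ab\,ACE'\,\big((2L-1)(w-w_A)+(b-L)(w_C-w_A)\big).
\end{align*}
Both forms belong to $\Gamma_{a+b+L-2}$ by (\ref{graded}), and the first one is nonzero. By Step 2, the second is a multiple of the first. So, in $\C^{\mathcal N}$, the point $w$ lies on the complex line through $w_A$ and $w_C$. This holds for all three pairs $A,C$. But the three sides of a nondegenerate triangle have no common point.
\end{proof}

Let $\Psi:=\Delta^{-1}V$ be the space of stream functions.

\begin{corollary}\label{cor-jets}
For each $k$ there are finitely many elements of $\Psi$ whose $k$-jets span the space of all $k$-jets at every point outside a proper algebraic subset of $S^2$. In particular, a linear differential operator with smooth coefficients, defined on an open set, which annihilates $\Psi$ is zero.
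\end{corollary}

\begin{proof}
The complex vector fields $\zeta\partial_\zeta$ and $z\partial_z$ form a frame where $\zeta z\neq0$. It therefore suffices to show that the vectors $((\zeta\partial_\zeta)^i(z\partial_z)^jf)_{i+j\leq k}$, $f\in\Psi$, have full rank over the field $\C(\zeta,z)$. If not, $\Psi\otimes\C$ is annihilated by a nonzero finite sum
\begin{align*}
\sum_{a,b}\zeta^az^b\,p_{ab}(\zeta\partial_\zeta,z\partial_z)
\end{align*}
with polynomials $p_{ab}$. Order the exponents lexicographically, and let $(a,b)$ be maximal with $p_{ab}\neq0$. Then the maximal exponent of each nonzero $f\in\Psi\otimes\C$ is a zero of $p_{ab}$. For $\deg f\leq N$ it lies in $[-N,N]\times[0,2N]$, where $p_{ab}$ has $O(N)$ integer zeros. Hence $\dim V_N=O(N)$, which contradicts Proposition \ref{prop-growth}.
\end{proof}

\section{Local symmetries of the bracket space}\label{sec-sym}

In this section, we show that the velocity fields $X_f$, $f\in\Psi$, distinguish generic points of the cotangent bundle. The following hypothesis is in force until Theorem \ref{thm-main}.

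\begin{assumption}\label{ass}
We have $\dim V=\infty$, and the forcing has no symmetry.
\end{assumption}

For $f\in\Psi$ and $p=(x,\xi)\in T^*S^2$ let $J_f(p):=\xi\cdot X_f(x)$. By Hilbert's basis theorem and Corollary \ref{cor-jets}, we can fix $f_1,\ldots,f_n\in\Psi$ with the following properties:
\begin{itemize}
\item The map $J:=(J_{f_1},\ldots,J_{f_n})$ satisfies $J(p)=J(p')$ only if $J_f(p)=J_f(p')$ for all $f\in\Psi$.
\item The $3$-jets of $f_1,\ldots,f_n$ span all $3$-jets at each point of an open set $O$, whose complement is a proper algebraic subset of $S^2$.
\end{itemize}
Let $\hat X_f$ denote the cotangent lift of $X_f$. At $x\in O$ the vector $X_f(x)$ can be prescribed, and so can the traceless matrix $DX_f(x)$ when $X_f(x)=0$. Therefore
\begin{align}\label{span}
\text{the $\hat X_f$, $f\in\Psi$, span the tangent space at each $(x,\xi)$ with $x\in O$, $\xi\neq0$.}
\end{align}

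\begin{lemma}\label{lemma-isometry}
Let $\sigma$ be an analytic diffeomorphism between connected open subsets of $S^2$, and let $c\neq0$. If $f\circ\sigma-cf$ is constant for every $f\in\Psi$, then $\sigma$ is the identity.
\end{lemma}

\begin{proof}
Let $\Delta_*$ and $|\xi|_*$ be the Laplacian and the cotangent norm of the metric pulled back by $\sigma$, and let $j$ be the Jacobian determinant of $\sigma$. For $f,g\in\Psi$ the function $u:=\Delta^{-1}B(\Delta f,\Delta g)$ belongs to $\Psi$. Its defining equation, and the composition of that equation with $\sigma$, read
\begin{align*}
\Delta u=(X_f\Delta-X_{\Delta f})g,\qquad\Delta_*u=\frac cj\,(X_f\Delta_*-X_{\Delta_*f})g.
\end{align*}
There are nonzero differential operators $D,D_*$ with analytic coefficients such that $D\Delta=D_*\Delta_*$. This is Ore's condition: for large $r$, a pair of operators of order $r$ has more coefficients than one operator of order $r+2$, so we can solve the linear system over the quotient field of the analytic functions and clear denominators. The operators $D,D_*$ have the same order $r$, and their principal symbols satisfy $\delta|\xi|^2=\delta_*|\xi|_*^2$. Eliminating $u$ and applying Corollary \ref{cor-jets} to $g$, we get the operator identity
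\begin{align*}
D(X_f\Delta-X_{\Delta f})=D_*\,\frac cj\,(X_f\Delta_*-X_{\Delta_*f}),\quad f\in\Psi.
\end{align*}
The symbols of order $r+3$ give $c=j$. Now subtract $D\Delta X_f=D_*\Delta_*X_f$. The symbols of order $r+2$ give $\delta\,\hat X_f|\xi|^2=\delta_*\hat X_f|\xi|_*^2$, that is, $\hat X_f(|\xi|_*^2/|\xi|^2)=0$. By (\ref{span}), the two metrics differ by a constant factor. Both have curvature one, so they coincide.

Hence $\sigma$ is the restriction of some $R\in O(3)$, and $c=\det R$. For $f\in\Psi$, the polynomial $f\circ R-(\det R)f$ is constant on an open set and has mean zero, so it vanishes. Assumption \ref{ass} yields $R=I$.
\end{proof}

We shall use three standard facts from semialgebraic geometry, see \cite{BCR}. A semialgebraic relation has a semialgebraic selection. A semialgebraic map on an open set is analytic on a dense open subset. A nonempty semialgebraic set $A$ satisfies $\dim(\overline A\setminus A)<\dim A$.

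\begin{proposition}\label{prop-separate}
For all $p$ in a dense subset of $T^*S^2$, the convergence $J(p_k)\to J(p)$ implies $p_k\to p$.
\end{proposition}

\begin{proof}
We use the variables $(x,v)$ with $v=\xi\times x$, in which $J_f=df_x(v)$. Since $2$-jets can be prescribed, $J$ is an immersion where $x\in O$ and $v\neq0$.

Consider the semialgebraic set of all $p$ for which there is $p'\neq p$ with $J(p')=J(p)$. Suppose it has interior points. Then we can choose $p'=(x',v')$ as an analytic function of $p=(x,v)$ on an open set where $x\in O$ and $v\neq0$. We have
\begin{align}\label{partner}
df_x(v)=df_{x'}(v'),\quad f\in\Psi.
\end{align}
As $J$ is an immersion at $p$, the map $p\mapsto p'$ is a local diffeomorphism. After shrinking, we may assume that $x'\in O$, that $v'\neq0$, and that the domain is a product of two discs in local coordinates.

Fix $x$, let $v$ move along a line, and differentiate (\ref{partner}) twice. We get $0=d^3f_{x'}(\dot x',\dot x',v')+\ldots$, where the omitted terms only involve the $2$-jet of $f$ at $x'$. Since $3$-jets can be prescribed, $\dot x'=0$. Thus $x'=\sigma(x)$, and $\sigma$ is a diffeomorphism after further shrinking.

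Take two independent vectors $v_1,v_2$ from the second disc, regarded as constant vector fields. By (\ref{partner}), there are nowhere vanishing vector fields $u_1,u_2$ with $v_if=u_i(f\circ\sigma)$ for all $f\in\Psi$. As $v_1$ and $v_2$ commute, Corollary \ref{cor-jets} gives the operator identity $v_1u_2=v_2u_1$. Its principal symbol shows $u_i=\kappa v_i$ with one function $\kappa$, and its first order part shows that $\kappa$ is constant. Therefore $f\circ\sigma-\kappa^{-1}f$ is constant for each $f\in\Psi$. Lemma \ref{lemma-isometry} gives $x'=x$, and then (\ref{partner}) gives $v'=v$. This is a contradiction, so the set under consideration is nowhere dense.

Next, let $A$ be the graph of $J$, where we compactify $T^*S^2$ semialgebraically. The set of finite limits of $J(p_k)$ along sequences $p_k\to\infty$ is a projection of $\overline A\setminus A$, so it is semialgebraic of dimension at most three. Since $J$ is generically an immersion, its preimage under $J$ is nowhere dense. Every $p$ outside these two nowhere dense sets has the asserted property.
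\end{proof}

\section{The bracket condition for general forcing}\label{sec-general}

In this section, we test (\ref{stress}) with wave packets constructed inside the closure $V^\infty$ of $V$ in $C^\infty(S^2)$. Note that $B(V^\infty,V^\infty)\subset V^\infty$. Let $V^\perp$ be the orthogonal complement of $V$ in $L^2(S^2)$.

Two known ideas enter. The linearized Euler operator acts on high frequencies as a transport, see, e.g., \cite{Vishik}. Limits of quadratic expressions are described by defect measures \cite{Gerard,Tartar}. For the semiclassical calculus $\Op_h$ and semiclassical measures we refer to \cite[Ch.~4, 5, 14]{Zworski}.

Let $\mathfrak g$ be the Lie algebra generated by $\Psi$ under the Poisson bracket, and let $U_g(t)$ denote composition with the flow of $X_g$.

\begin{lemma}\label{lemma-groups}
For each $g\in\mathfrak g$ there is a group $(S_g(t))_{t\in\R}$, strongly continuous on every Sobolev space, which leaves $V^\infty$ invariant and has the form
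\begin{align}\label{transport}
S_g(t)=U_g(t)(I+\Lambda_g(t)).
\end{align}
Here $\Lambda_g$ is a smooth family of pseudodifferential operators of order $-1$ with $\Lambda_g(0)=0$.
\end{lemma}

\begin{proof}
For $f\in\Psi$, the operator $B(\Delta f,\cdot)=X_f-X_{\Delta f}\Delta^{-1}$ maps $V$ into itself. Taking commutators and linear combinations, we obtain for each $g\in\mathfrak g$ an operator $T=X_g+\Lambda$, with $\Lambda$ of order $-1$, which maps $V$ into itself and raises degrees by at most some $b\geq1$. It is a bounded perturbation of $X_g$, and we let $S_g(t):=e^{tT}$. The operators $U_g(-t)\Lambda U_g(t)$ are pseudodifferential of order $-1$. The $j$-th term of the Dyson expansion of $U_g(-t)S_g(t)$ is therefore pseudodifferential of order $-j$, and the remainder after it gains $j+1$ derivatives. This gives (\ref{transport}).

For $\omega\in V_N$ we have $\|T\omega\|_{L^2}\leq CN\|\omega\|_{L^2}$. Hence $T^j\omega\in V_{N+jb}$ and
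\begin{align*}
\|T^j\omega\|_{L^2}\leq C^jN(N+b)\cdots(N+(j-1)b)\,\|\omega\|_{L^2}.
\end{align*}
So the exponential series for $S_g(t)\omega$ converges in $C^\infty$ for $|t|<1/(Cb)$. This radius does not depend on $\omega$. The invariance of $V^\infty$ follows by continuity and the group property.
\end{proof}

\begin{definition}
An \emph{oscillating sequence} is a family $\omega_h\in V^\infty$, indexed by a sequence $h\to0$, which has a semiclassical measure $\mu$ on $T^*S^2$ and satisfies $\|\omega_h\|_{H^s}=O(h^{-s})$ for each $s\geq-1$.
\end{definition}

Let $Z$ be the set of points at which the vector fields $X_g$, $g\in\mathfrak g$, do not span the tangent plane. It is the common zero set of the functions $\{g,g'\}$ with $g,g'\in\mathfrak g$. In particular, it is algebraic, and it is disjoint from $O$.

\begin{lemma}\label{lemma-oscill}
There is a connected component $\Omega$ of $S^2\setminus Z$ such that each $(x,\xi)$ with $x\in\Omega$ and $\xi\neq0$ lies in the support of the measure of some oscillating sequence.
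\end{lemma}

\begin{proof}
By Proposition \ref{prop-growth}, there is $\varepsilon>0$ such that, for large $N$, the elements of $V_N$ orthogonal to all $H_l$ with $l\leq\varepsilon N$ form a space of dimension at least $cN^2/2$. By the addition theorem, an orthonormal basis $(\eta_i)$ of this space satisfies $\sum_i\eta_i(x)^2\leq(N+1)^2/(4\pi)$. Fix an open neighbourhood of $S^2\setminus O$ with sufficiently small area. Then, for each large $N$, one of the $\eta_i^2$ has integral at most $1/2$ over this neighbourhood. Putting $h=1/N$ and passing to a subsequence, we obtain an oscillating sequence. Its measure is a probability measure on $\{\varepsilon\leq|\xi|\leq1\}$, whose support contains a point over some $x_0\in O$. Let $\Omega$ be the component containing $x_0$.

If $(\omega_h)$ is an oscillating sequence, then so is $(S_g(t)\omega_h)$, and by (\ref{transport}) it differs from $(U_g(t)\omega_h)$ by $O(h)$ in $L^2$. Hence the union of the supports of all measures of oscillating sequences is invariant under the flows of the $\hat X_g$. By (\ref{span}), it contains all nonzero covectors at $x_0$. Every point of $\Omega$ can be reached from $x_0$ by finitely many flows of fields $X_g$, which finishes the proof.
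\end{proof}

We call a function \emph{affine} on a set if it agrees there with an element of $H_0+H_1$.

\begin{lemma}\label{lemma-local}
If $\varphi\in V^\perp$ is of class $C^2$ on an open disc $D\subset\Omega$, then $\varphi$ is affine on $D$.
\end{lemma}

\begin{proof}
Let $a(x,\xi):=|\xi|^{-4}\Hess\varphi(\xi,\xi^\perp)$ for $x\in D$ and $\xi\neq0$. Suppose $a(p)\neq0$ for some $p=(x,\xi)$. We may assume that $p$ has the property from Proposition \ref{prop-separate}. Note that $J$ is odd in $\xi$, while $a$ is even. Hence there is a real, even function $\beta\in C_c^\infty(\R^n)$ with $\beta(J(p))=1$, such that the support $\mathcal K$ of $\beta\circ J$ is a compact subset of $\{x\in D,\ \xi\neq0\}$ on which $a$ has the sign of $a(p)$. Write $\beta(y)=\int k(t)e^{it\cdot y}dt$ with a real Schwartz function $k$. Choose an oscillating sequence $(\omega_h)$ whose measure $\mu$ has $p$ in its support. For a small fixed $\delta>0$ put
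\begin{align*}
\eta_h:=\int_{|t|\leq\delta/h}k(t)\,S_{f_1}(ht_1)\cdots S_{f_n}(ht_n)\,\omega_h\,dt\in V^\infty.
\end{align*}
Define $\eta_h^0$ in the same way with $U_{f_i}$ in place of $S_{f_i}$, and let $r_h:=\eta_h-\eta_h^0$. By (\ref{transport}), the two products of operators differ by $O(h|t|)$ as maps from $H^{s-1}$ to $H^s$. Therefore
\begin{align}\label{rest}
\|r_h\|_{H^s}=O(h^{2-s}),\quad s\geq0.
\end{align}

We next localize $\eta^0_h$. The operator $U_{f_1}(t_1)\cdots U_{f_n}(t_n)$ is composition with a diffeomorphism $\Phi_t$, and $\Phi_t(x)=x+\sum_it_iX_{f_i}(x)+O(|t|^2)$ in local coordinates. So the map $\omega_h\mapsto\eta_h^0$ has the local semiclassical symbol
\begin{align*}
\int_{|t|\leq\delta/h}k(t)\,e^{i\xi\cdot(\Phi_{ht}(x)-x)/h}dt=\sum_{j<M}h^jb_j(x,\xi)+O\big(h^M(1+|\xi|)^M\big),
\end{align*}
by Taylor's formula in $h$ and the decay of $k$. Here $b_0=\beta\circ J$. Each $b_j$ is a combination of derivatives of $\beta$, evaluated at $J(x,\xi)$, with coefficients which are smooth in $x$ and polynomial in $\xi$. In particular, all $b_j$ are supported in $\mathcal K$. Derivatives in $x$ of the remainder obey the same bound with further powers of $1+|\xi|$. By the Cauchy--Schwarz inequality and the Sobolev bounds for $\omega_h$, the remainder contributes $O(h^{M-1-m})$ to $\eta_h^0$ in $C^m$. As $M$ is arbitrary,
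\begin{align}\label{packet}
\eta_h^0=\Op_h(b)\,\omega_h+O(h^\infty)\quad\text{in $C^\infty$,}
\end{align}
where $b$ is supported in $\mathcal K$ and has principal part $\beta\circ J$.

Let $\chi\in C_c^\infty(D)$ be equal to one near the projection of $\mathcal K$, and let $\psi_h:=\Delta^{-1}\eta_h$. Since $B(\eta_h,\eta_h)\in V^\infty$, we have
\begin{align}\label{split}
0=\int\chi\varphi\,\{\psi_h,\eta_h\}+\int(1-\chi)\varphi\,\{\psi_h,\eta_h\}.
\end{align}
The set $\mathcal K$ avoids the zero section. Hence (\ref{packet}) shows that both $\eta_h^0$ and $\Delta^{-1}\eta_h^0$ are $O(h^\infty)$, with all derivatives, on the support of $1-\chi$. By (\ref{rest}) and the Sobolev embedding, the second integral in (\ref{split}) is bounded by
\begin{align*}
C\|\varphi\|_{L^2}\|\nabla\Delta^{-1}r_h\|_{L^\infty}\|\nabla r_h\|_{L^2}+O(h^\infty)\leq C'\|r_h\|_{H^{1/2}}\|r_h\|_{H^1}+O(h^\infty),
\end{align*}
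which is $O(h^{5/2})$. To the first integral we apply (\ref{stress}). By (\ref{rest}) and (\ref{packet}),
\begin{align*}
h^{-1}\nabla\psi_h=\Op_h\big(-i\xi|\xi|^{-2}\beta\circ J\big)\omega_h+O(h)\quad\text{in $L^2$.}
\end{align*}
Thus, dividing (\ref{split}) by $h^2$ and letting $h\to0$, we obtain $\int a\,(\beta\circ J)^2d\mu=0$. This contradicts the choice of $\beta$ and $\mu$.

Consequently $a=0$, which means that $\Hess\varphi$ is $\frac12\Delta\varphi$ times the metric on $D$. Taking the divergence in the sense of distributions, we find that $\Delta\varphi+2\varphi$ is constant. So $\varphi$ is smooth, and after subtracting a constant it solves $\varphi''=-\varphi$ along geodesics. It is then determined by its $1$-jet at the centre of $D$, and agrees with an element of $H_1$.
\end{proof}

\begin{lemma}\label{lemma-affine}
Every $\varphi\in V^\perp$ is affine on $\Omega$.
\end{lemma}

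\begin{proof}
Let $x_0\in\Omega$, and choose $g_1,g_2\in\mathfrak g$ such that $X_{g_1}(x_0)$ and $X_{g_2}(x_0)$ are independent. With a standard mollifier $k_\varepsilon$ on $\R^2$, we define
\begin{align*}
M_\varepsilon:=\int k_\varepsilon(t)\,S_{g_1}(t_1)^*S_{g_2}(t_2)^*\,dt.
\end{align*}
By Lemma \ref{lemma-groups}, these operators preserve $V^\perp$ and converge strongly in $L^2$ to the identity. By (\ref{transport}), $M_\varepsilon$ is the sum of two averages. The first is the average of $U_{g_1}(-t_1)U_{g_2}(-t_2)$. It produces smooth functions on a fixed disc around $x_0$, because the two fields are independent there. The second is an average of pseudodifferential operators of order $-1$, composed with diffeomorphisms which move points by $O(\varepsilon)$. Hence, near $x_0$, the operator $M_\varepsilon$ raises local Sobolev regularity by one, at the cost of shrinking the disc by $O(\varepsilon)$.

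It follows that $M_\varepsilon^4\varphi$ is of class $H^4$, and hence $C^2$, on a disc around $x_0$ which does not depend on small $\varepsilon$. It is affine there by Lemma \ref{lemma-local}, and so is its limit $\varphi$. Since $\Omega$ is connected, the assertion follows.
\end{proof}

We now drop Assumption \ref{ass} and state the main result of this paper.

\begin{theorem}\label{thm-main}
The following statements are equivalent:
\begin{enumerate}
\item The closure $\overline V$ of $V$ in $L^2_0$ contains $H_l$ for all $l\geq2$.
\item The forcing has no symmetry and is not of Rossby--Haurwitz type.
\end{enumerate}
In this case $\overline V=\{\omega\in L^2_0:\pi_1\omega\in\pi_1Q\}$. In particular, $V$ is dense in $L^2_0$ if and only if (2) holds and $\pi_1Q=H_1$.
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2): This is contained in Lemma \ref{lemma-obstr}.

(2) $\Rightarrow$ (1): A forcing which is zonal with a common axis has a symmetry. So $\dim V=\infty$ by Corollary \ref{cor-real}, and Assumption \ref{ass} is fulfilled.

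We claim that $Z$ is finite. For $f\in\Psi$, the field $X_f$ maps the span of the functions $\{g,g'\}$, $g,g'\in\mathfrak g$, into itself. Along a trajectory of $X_f$ through a point of $Z$, these functions are analytic and vanish to infinite order. Hence $Z$ is invariant under the flow of $X_f$. If $Z$ is infinite, it contains an analytic arc. As $Z$ has no interior points, each $X_f$ is tangent to this arc, which means that each $f\in\Psi$ is constant on it. Take two distinct points $y,y'$ of the arc and put
\begin{align*}
\varphi(x):=\log|x-y|-\log|x-y'|.
\end{align*}
Then $\varphi\in L^2$ and $\Delta\varphi=2\pi(\delta_y-\delta_{y'})$, whence $\varphi\in V^\perp$. But $\varphi$ is analytic and unbounded on $S^2\setminus\{y,y'\}$, so it is not affine on any nonempty open set. This contradicts Lemma \ref{lemma-affine}.

Thus $\Omega=S^2\setminus Z$ has full measure, and Lemma \ref{lemma-affine} yields $V^\perp\subset H_0+H_1$. This proves (1). The formula for $\overline V$ follows because $\pi_1V=\pi_1Q$ by Lemma \ref{lemma-obstr}.
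\end{proof}

\section{Particular forcings and unique ergodicity}\label{sec-particular}

We first treat noise which acts on a set of modes $Y_l^m$. The result is the spherical counterpart of the criterion from \cite{HM06}.

\begin{corollary}\label{cor-modes}
Let $\mathcal Z$ be a finite set of pairs $(l,m)$ with $l\geq1$ and $0\leq m\leq l$. Let $Q$ be spanned by the real and imaginary parts of $Y_l^m$, $(l,m)\in\mathcal Z$. Then $\overline V$ contains $H_l$ for all $l\geq2$ if and only if both of the following conditions hold:
\begin{itemize}
\item At least two different degrees $l\geq2$ occur in $\mathcal Z$.
\item The elements $(m,\,l-1\bmod2)$, $(l,m)\in\mathcal Z$, generate $\Z\times\Z/2\Z$.
\end{itemize}
\end{corollary}

\begin{proof}
The first condition says that the forcing is not of Rossby--Haurwitz type. We show that the second one fails if and only if there is a symmetry. This is clear if all $m$ are zero, so suppose that some $m$ is positive.

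Write $R=\epsilon R'$ with $\epsilon=\pm1$ and $R'\in SO(3)$. The equations for a symmetry are $Y_l^m\circ R'=\epsilon^{l-1}Y_l^m$, $(l,m)\in\mathcal Z$. For $m>0$, the point $\infty$ is the only zero of order greater than $l$ of the leading form of $Y_l^m$. Hence $R'$ must fix it, and so $R'$ is a rotation about the $x_3$-axis, by an angle $\alpha$. The equations become $e^{im\alpha}\epsilon^{l-1}=1$. Thus the symmetries correspond to the nontrivial characters of $\Z\times\Z/2\Z$ which are trivial on the given elements.
\end{proof}

Hairer and Mattingly \cite[Sec.~8]{HM11} prove that (\ref{NS}) has exactly one invariant probability measure if $\nu>0$, the $q_k$ are smooth, and $V$ is dense in the state space. They derive this from a theorem for equations with polynomial nonlinearity on an abstract Hilbert space. Besides the density of the bracket space, they use mapping properties of the nonlinearity, moment bounds for the solution and its derivatives, and the fact that zero lies in the support of each invariant measure. These ingredients hold for (\ref{NS}) with any smooth forcing.

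\begin{corollary}\label{cor-ergodic}
If the forcing has no symmetry and is not of Rossby--Haurwitz type, then (\ref{NS}) has exactly one invariant probability measure on $L^2_0$, for every $\nu>0$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm-main}, the orthogonal complement of $\overline V$ in $L^2_0$ is a subspace of $H_1$ orthogonal to $Q$. By Lemma \ref{lemma-obstr}, the component $y$ of a solution in this subspace satisfies $\dot y=-2\nu y$. Hence $\overline V$ is invariant, and it carries every invariant measure. The projection onto $\overline V$ commutes with $\Delta$, and $B$ takes its values in $\overline V$. Therefore the restriction of (\ref{NS}) to the Hilbert space $\overline V$ is an equation of the same abstract form, and it inherits the ingredients listed above. Its bracket space is dense, so the result of \cite{HM11} applies.
\end{proof}

\begin{remark}
Consider the spherical harmonics
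\begin{align*}
u=x_1^2+2x_2^2-3x_3^2,\qquad v=x_1^3-3x_1x_2^2+x_3(x_1^2-x_2^2).
\end{align*}
The eigenvalues $1,2,-3$ of $u$ are distinct, and their set is not symmetric about zero. So the only symmetries of $u$ are the half turns about the coordinate axes, and none of them preserves $v$. Hence Theorem \ref{thm-main} and Corollary \ref{cor-ergodic} apply to the two eigenfunctions $q_1=u$, $q_2=v$. They also apply with $d=1$ and $q_1=u+v$. By Lemma \ref{lemma-obstr}, a single eigenfunction never satisfies the bracket condition.
\end{remark}

\section{Conclusion}

For a forcing composed of finitely many spherical harmonics, there are three possibilities. If it is zonal with a common axis or of Rossby--Haurwitz type, the equation has an affine realization. If it is of neither type but has a symmetry, the bracket space grows quadratically and is confined to the symmetric functions. In all other cases the closure of the bracket space is as large as conservation of angular momentum allows, and the invariant measure is unique.

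Our criterion concerns the bracket condition. We do not claim that its failure leads to several invariant measures. The restriction to finitely many harmonics is used in Sections \ref{sec-real}--\ref{sec-general}, and general smooth forcings are not covered.

\end{document}
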